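\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Energy Cost of Compressing and Polarizing Two-Dimensional Electrons
at the Jain Fractions in the Lowest Landau Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider electrons with $n$ internal components in the lowest Landau level.
They interact through a two-body repulsion of strength $V$, for which the
singlet composite fermion state at $\nu=n/(2pn+1)$ is exact. For every $n$ and
$p$ we prove that, on a sphere with $Q$ flux quanta, it costs at least
$cVQ^{-(6p+4)}$ to add an electron, to remove a flux quantum, or to create any
excitation which is not a singlet. In the thermodynamic limit, a relative
compression or polarization $\delta$ costs at least $cV\delta^{10p+7}$ per flux
quantum. The exponents are the same along the whole Jain sequence. The proof
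applies the Chern-Simons transformation to one electron, which is selected by a
maximum principle, and involves no mean-field state or loop expansion. The
bounds fall short of a size-independent gap.
\end{abstract}

\maketitle

\section{Introduction}

The composite fermion picture \cite{Jain} attributes the quantum Hall effect
at $\nu=n/(2pn+1)$ to $n$ filled levels of electrons bound to $2p$ vortices.
Its field theoretical version \cite{LF} has a well known weakness: the gap is
set by the band mass, and it is present even when the electrons do not
interact. Zhang \cite{Zhang} addressed this by constraining the Chern-Simons
theory to the lowest Landau level (LLL). His Gaussian theory is incompressible
at these fractions, with the interaction as the only energy scale. It rests,
however, on the assumption that a mass renormalization equation has a
solution, and that equation was left unsolved. Later LLL theories \cite{LLL}
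also expand around an assumed mean-field state.

Lower bounds on the energy which need no such assumption have recently been
found for the pseudopotential models \cite{Haldane}. A size-independent gap is
now proved at $\nu=1/3$ \cite{OpenAI,SK}, and for the bosonic Laughlin and
Moore-Read states \cite{ST}. On a thin torus at $\nu=1/3$, the energy is known
to grow linearly with the excess charge \cite{Lemm}. For one-component models
with Vandermonde zero modes, Ref.~\cite{bulk} obtains a positive energy per
flux quantum at any fixed excess filling, in terms of an eigenvalue of a finite
window of orbitals. To our knowledge, no bound with an explicit dependence on
the size or on the excess density is available at a Jain fraction with
$n\ge2$, not even at $\nu=2/5$.

In this paper we derive such bounds for all $n$ and $p$. We let the electrons
carry $n$ components (spin, valley or layer), so that the $n$ filled levels are
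the lowest composite fermion levels of the $n$ components \cite{WDJ}. The
ground state is then a Halperin state \cite{Halperin}, which lies in the LLL
without projection. For $n=2$, $p=1$ it is the spin-singlet state at $\nu=2/5$.
We show that compressing or polarizing it costs an energy bounded below by an
explicit power.

The idea is to divide the wave function by the vortices seen by one electron.
If the flux is too small, the quotient must have poles, and their residues are
amplitudes for close encounters, which cost energy. The residues are weighted
by the exponential of a two-dimensional Coulomb potential, so the electron must
be taken near a maximum of that potential. With several components, the main
difficulty is that an electron of the required component need not be present
there. We show that it is present unless the electrons are locally too dense,
and that this is either very improbable or costly in energy.

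The division by vortices is the non-unitary form of the Chern-Simons
transformation \cite{Read}, and the residue formula is of the kind used for
sampling entire functions \cite{Seip}. Potential theory was applied to the
density of exact zero modes in Ref.~\cite{LRY}. The counting of degrees in a
finite window, with which our Appendix begins, is also the basis of
Ref.~\cite{bulk}.

Section II states the result and derives the basic inequality. In Section III
we deduce the energy bounds and the static response. Section IV discusses what
has and has not been achieved. The estimate on dense clusters is proved in the
Appendix.

\section{Formalism}

We place $N$ electrons in the LLL of a sphere with $Q$ flux quanta, and write
$M=Q+1$. The Hamiltonian is
\begin{equation}\label{H}
H=V\sum_{i<j}\Pi_{ij},\qquad \Pi_{ij}=\sum_{l=0}^{2p-1}P^{l}_{ij},
\end{equation}
where $P^l$ projects on relative angular momentum $l$, and $p\ge1$. We set
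$V=1$ for now. The lower bounds also hold for unequal positive
pseudopotentials, with $V$ the smallest of them. Let
\begin{equation}
K_{\alpha\beta}=2p+\delta_{\alpha\beta},\qquad K=2p+1,\qquad
\nu=\frac{n}{2pn+1}.
\end{equation}
By antisymmetry, $H$ annihilates a state if and only if its polynomial part is
divisible by $\prod_{i<j}(z_i-z_j)^{K_{\alpha_i\alpha_j}}$, where $\alpha_i$ is
the component of electron $i$. The populations $N_\alpha$ are conserved, and we
take $N_1$ to be the largest. Define
\begin{equation}
d=2p(N-1)+N_1-1-Q,\qquad \delta=\frac{2pN+N_1}{Q}-1 .
\end{equation}
A zero mode exists exactly when $d\le0$. The singlet Jain state has
$N_\alpha=N/n$ and $d=0$. Either compressing or polarizing it makes $d$
positive.

\medskip\noindent{\bf Theorem.} {\it For every $n$ and $p$ there are $c>0$ and
$Q_0$ such that, for $Q\ge Q_0$, the lowest energy $E$ at given populations
satisfies}
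\begin{align}
E&\ge c\,Q^{-(6p+4)} &&\text{if } d\ge1,\label{gap}\\
E&\ge c\,Q\,\delta^{10p+7} &&\text{if } \delta\ge Q^{-1/2}.\label{bulk}
\end{align}

Below, $c$ and $C$ are positive constants which depend only on $n$ and $p$.

\medskip
{\it Geometry.} For two points at an angle $\theta$ let
$s(x,y)=M\sin^2(\theta/2)$. Then $\sqrt s$ is a metric, which we call the
distance. The measure $dx$ has total mass $M$, so the disk
$D(x,r)=\{y:s(x,y)<r\}$ has area $r$. In a stereographic coordinate $w$ with
origin at $x$, we have $s(w,x)=M|w|^2/(1+|w|^2)$. We normalize the Laplacian as
$\Delta=M^{-1}(1+|w|^2)^2\partial\bar\partial$. On radial functions
$\Delta f=[s(1-s/M)f']'$, and
\begin{equation}\label{green}
\Delta\ln s(\cdot,y)=\delta_y-1/M,\qquad \Delta\ln(1+|w|^2)=1/M .
\end{equation}
The orbitals centered at $x$ are
$|m,x\rangle=\binom{Q}{m}^{1/2}w^m(1+|w|^2)^{-Q/2}$, with annihilation
operators $c_{\alpha m}(x)$. The overlap with $|0,x\rangle$ is the value at
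$x$. Hence the modulus of a one-electron wave function is everywhere at most
its norm.

We take a ground state $\Psi$, average it over rotations, and put
$\epsilon=E/M$. Probabilities refer to the resulting distribution of the
positions $Z=(z_1,\dots,z_N)$. Its correlation functions are averages of
$\|c_{\alpha_10}(x_1)\cdots c_{\alpha_k0}(x_k)\Psi\|^2$, and therefore
\begin{equation}\label{pauli}
\rho_{\alpha_1\dots\alpha_k}(x_1,\dots,x_k)\le1 .
\end{equation}
A local measure of the energy is
\begin{equation}
q_L(x)=\sum_{i<j}\Pi_{ij}\,{\bf 1}[m_i+m_j\le L],
\end{equation}
where $m_i$ is the orbital index about $x$. In each pair multiplet $l<2p$,
whose dimension is $2Q-2l+1\ge M$, the projector has rank at most $L+1$. By
Schur's lemma,
\begin{equation}\label{qL}
\int q_L(x)\,dx\le(L+1)H,\qquad \langle q_L(x)\rangle\le(L+1)\epsilon .
\end{equation}

\medskip
{\it Regular configurations.} We work in a region $D$ of large area $S$, and
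treat two cases together:
\begin{itemize}
\item[(i)] $D$ is the whole sphere, $S=M$, $d\ge1$, and $b=1+1/(4K)$.
\item[(ii)] $D=D(x_0,S)$ with $S\le M/8$, and $b=2+1/(4K)$.
\end{itemize}
Let $D^+$ be the sphere in case (i) and $D(x_0,4S)$ in case (ii). Set
$R=(\ln S)^{2/3}$. Then $e^{CR}=S^{o(1)}$, while $e^{-cR^2}$ is smaller than
any power of $1/S$. We call a configuration regular if
\begin{align}
\sum_j\Big(1-\frac{s(x,z_j)}{R}\Big)_+&<\frac{R}{4p}
&&\text{for all }x\in D^+,\tag{R1}\\
\sigma_j\equiv\sum_{k\ne j}\ln_+\frac{4R}{s(z_j,z_k)}&\le b\ln S
&&\text{for all }z_j\in D^+ .\tag{R2}
\end{align}
Condition (R1) says that the smoothed filling stays below $1/2p$. Integrating
it over $D^+$ shows that at most $2S$ electrons lie within unit distance of
$D$. Because $\nu<1/2p$, it is rarely violated at low energy. We prove in the
Appendix that
\begin{equation}\label{P1}
P(\text{R1 fails})\le S^{1+o(1)}\big(e^{-cR^2}+\epsilon\big).
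\end{equation}
For (R2), fix $t<1$ and write $e^{t\sigma_j}=\prod_{k\neq j}(1+f_{jk})$ with
$f_{jk}\ge0$. Expanding the product and using (\ref{pauli}) gives
\[
\Big\langle\sum_{z_j\in D^+}e^{t\sigma_j}\Big\rangle\le
4nS\exp\Big[n\int_0^{4R}(4R/s)^t\,ds\Big]=S^{1+o(1)} .
\]
Markov's inequality then yields
\begin{equation}\label{P2}
P(\text{R2 fails})\le S^{1-tb+o(1)} .
\end{equation}

\medskip
{\it The Chern-Simons potential.} An electron of component 1 sees
$K_j=K_{1\alpha_j}$ vortices at $z_j$, and $\sum_jK_j=Q+d+K$. We introduce
their potential $u$ and a smoothed version $\bar u$:
\begin{equation}
u(x)=-\sum_jK_j\ln s(x,z_j)+h(x),\qquad
\bar u(x)=u(x)-\sum_jK_j\,g\big(s(x,z_j)\big).
\end{equation}
Here $g(s)=0$ for $s\ge R$, and for $s<R$
\begin{equation}\label{g}
g(s)=\int_s^R\frac{(1-t/R)^2}{t(1-t/M)}\,dt,\qquad
\max\Big\{0,\ln\frac Rs-2\Big\}\le g(s)\le\ln\frac Rs .
\end{equation}
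In case (i) we take $h=0$. In case (ii) we fix $h$ by $\Delta h=-d/M$ in $D$
and $\bar u=0$ on $\partial D$. From (\ref{green}) and (\ref{g}),
\begin{equation}\label{poisson}
\Delta\bar u=\kappa-\varrho,\qquad
\varrho(x)=\frac2R\sum_jK_j\Big(1-\frac{s(x,z_j)}{R}\Big)_+ .
\end{equation}
The constant is $\kappa=(Q+d+K)/M$ in case (i) and $\kappa=(Q+K)/M$ in case
(ii). In both cases $1\le\kappa\le C$. Since $\varrho$ is Lipschitz, $\bar u$
is twice continuously differentiable in $D$.

From now on let $Z$ be regular. Condition (R1) gives $\varrho\le3/2$ in $D$. It
also gives the property on which the argument turns:
\begin{equation}\label{key}
\varrho(x)<1\quad\text{if $D(x,R)$ contains no electron of component 1.}
\end{equation}
Condition (R2) controls the difference between $u$ and $\bar u$. Suppose that
$w\in D$ has $s(w,z_k)\ge S^{-b}$ for all $k$, and let $z_j$ be the electron
nearest to $w$. Then $s(w,z_k)\ge s(z_j,z_k)/4$, so (\ref{g}) and (R2) give
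\begin{equation}\label{upper}
u(w)\le\bar u(w)+K\ln(RS^{2b}).
\end{equation}
By (R2), we also have $s(z_j,z_k)\ge4RS^{-b}$ for $z_j\in D^+$. For the
electrons in $D$, the circles $\gamma_j=\{w:s(w,z_j)=S^{-b}\}$ are therefore
disjoint, and (\ref{upper}) holds on those which lie in $D$.

\medskip
{\it Choice of the electron.} Let $\bar u$ attain its maximum $u_*$ over $D$ at
$x_*$. In case (ii) we assume that $u_*\ge64R$, and first show that $x_*$ is
far from the boundary. Since $\Delta\bar u\ge-1/2$, the maximum principle gives
\begin{equation}\label{ustar}
u_*\le-\tfrac12M\ln(1-S/M)\le S .
\end{equation}
Put $\omega=\frac12\sqrt{u_*S}\le S/2$. On the annulus
$S-\omega\le s(x_0,\cdot)\le S$ consider
\[
B(s)=u_*\Big[1-\Big(1-\frac{S-s}{\omega}\Big)^2\Big].
\]
It satisfies $\Delta B\le-1/2$, and it dominates $\bar u$ on both edges. Hence
$\bar u\le B$ on the annulus. This has two consequences. First,
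$s(x_0,x_*)\le S-\omega$, so the distance from $x_*$ to $\partial D$ is at
least $\sqrt{u_*}/4\ge2\sqrt R$. Second, $\bar u\le u_*/2$ wherever
$S-\omega/4\le s(x_0,\cdot)\le S$.

In this outer ring the distance from $x_0$ ranges over an interval of length at
least $1/2$. There are at most $2S$ electrons to avoid, and $b>2$. We can
therefore choose in the ring a circle $\Gamma\subset D$, centered at $x_0$,
whose distance from every electron exceeds $S^{-b/2}$. The radius of $\Gamma$
exceeds the distance from $x_0$ to $x_*$ by at least
$3\sqrt{u_*}/16>\sqrt R$, so $\Gamma$ encloses $D(x_*,R)$.

In either case $x_*$ is an interior maximum, and (\ref{poisson}) gives
$\varrho(x_*)\ge\kappa\ge1$. By (\ref{key}), $D(x_*,R)$ contains an electron
$i$ of component 1. The function $u_*-\bar u$ is nonnegative on $D(x_*,4R)$,
vanishes at the center, and has a bounded Laplacian. It thus differs by $O(R)$
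from a harmonic function, and Harnack's inequality gives
$\bar u(z_i)\ge u_*-CR$. The potential of the other electrons is
$u_i=u+K\ln s(\cdot,z_i)$. By the lower bounds in (\ref{g}),
\begin{equation}\label{lower}
u_i(z_i)\ge\bar u(z_i)\ge u_*-CR .
\end{equation}

\medskip
{\it The residue formula.} Take the origin of $w$ at $z_i$. Let $\Psi(w)$ be
the wave function with electron $i$ moved to $w$ and the others held fixed, and
let $\psi(w)$ be its polynomial part, of degree at most $Q$. Consider the form
\begin{equation}
\eta=\frac{G(w)\,\psi(w)}{\prod_{j\ne i}(w-z_j)^{K_j}}\,\frac{dw}{w}.
\end{equation}
In case (i) we take $G=1$. The product has degree $Q+d>Q$, so $\eta$ is regular
at infinity. In case (ii), $h+d\ln(1+|w|^2)$ is harmonic in $D$, and we write
it as $\ln|G|^2$ with $G$ holomorphic.

Up to a constant, the modulus of the first fraction is
$|\Psi(w)|e^{u_i(w)/2}$, multiplied in case (i) by $(1+|w|^2)^{-d/2}$. In terms
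of the arc length $d\ell$,
\[
\frac{|dw|}{|w|}=(1+|w|^2)^{1/2}\frac{d\ell}{\sqrt{s(w,z_i)}} .
\]
The factor $(1+|w|^2)^{1/2}$ is compensated by $d\ge1$ in case (i), and is at
most $\sqrt2$ in case (ii). After a common normalization, we therefore have
\begin{equation}\label{eta}
|{\rm Res}_{0}\,\eta|=|\Psi(Z)|\,e^{u_i(z_i)/2},\qquad
|\eta|\le\sqrt2\,|\Psi(w)|\,e^{u(w)/2}\,s(w,z_i)^{(K-1)/2}\,d\ell .
\end{equation}

The residue theorem expresses the residue at $w=0$ through the integrals over
the circles $\gamma_j$, $j\ne i$. In case (ii), only the circles inside
$\Gamma$ enter, together with the integral over $\Gamma$. On $\gamma_j$ we may
replace $\Psi(w)$ by its projection on the orbitals $|m,z_j\rangle$ with
$m<K_j$, because the remainder cancels the pole. The squared modulus of this
projection is at most
\begin{equation}
A_{ij}=\sum_{m<K_j}\big|\langle m,z_j|\Psi(\cdot)\rangle\big|^2 .
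\end{equation}
On $\Gamma$ we use $|\Psi(w)|^2\le C\int_{D(w,1)}|\Psi|^2$, which holds because
the orbitals about $w$ are orthogonal on that disk.

Each $\gamma_j$ has length at most $2\pi S^{-b/2}$, there are at most $2S$ of
them, and $s(w,z_i)\le4S$. Combining (\ref{upper}), (\ref{lower}) and
(\ref{eta}) with the Schwarz inequality, we obtain
\begin{equation}\label{pointwise}
|\Psi(Z)|^2\le S^{2bK+K-b+o(1)}\sum_{j\ne i,\ z_j\in D}A_{ij}
+S^{C}e^{-u_*/2}\int_{D^+}|\Psi(w)|^2dw .
\end{equation}
The last term is absent in case (i).

It remains to integrate over $Z$. The index $i$ depends on $Z$, so we enlarge
the right side by summing over all electrons of component 1 with $z_i\in D$.
Neither $A_{ij}$ nor the last integral depends on $z_i$, and the integration
over $z_i$ gives a factor $S$. The other integrations turn $\sum_{ij}A_{ij}$
into
\[
\int_Ddy\sum_\beta\sum_{m<K_{1\beta}}
\|c_{1m}(y)c_{\beta0}(y)\Psi\|^2\le\int_Ddy\,\langle q_{2p}(y)\rangle
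\le CS\epsilon .
\]
The first inequality holds because all these pairs have relative angular
momentum below $2p$. For $\beta\neq1$ this follows from $l\le m<2p$. For
$\beta=1$ it follows because $l\le2p$ and $l$ is odd. The last term of
(\ref{pointwise}) is integrated with (\ref{pauli}). We arrive at
\begin{align}
P(\text{regular})&\le M^{2bK+K-b+2+o(1)}\epsilon
&&\text{in case (i)},\label{masterA}\\
P(\text{regular},\ u_*\ge u_0)&\le S^{2bK+K-b+2+o(1)}\epsilon+S^Ce^{-u_0/2}
&&\text{in case (ii)},\label{masterB}
\end{align}
for any $u_0\ge64R$.

\section{Electro-Magnetic Response}

We first consider a single excess charge, or any other sector with $d\ge1$. If
$E\ge M^{-1}$ there is nothing to prove. Otherwise (\ref{P1}), and (\ref{P2})
with $tb>1$, show that a configuration is regular with probability at least
$1/2$ for large $M$. With $b=1+1/(4K)$ and $\epsilon=E/M$,
Eq.~(\ref{masterA}) reads
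\begin{equation}
\tfrac12\le M^{3K+\frac12-\frac1{4K}+o(1)}E .
\end{equation}
Since $3K+1=6p+4$, this proves (\ref{gap}).

Now take the flux of the singlet state, $Q=2p(N-1)+N/n-1$. Adding an electron
or removing a flux quantum gives $d\ge1$. Moreover, $H$ is $SU(n)$ invariant,
and every representation other than the singlet contains a state with
$N_1>N/n$, for which again $d\ge1$. Thus (\ref{gap}) bounds the charge gap, the
quasiparticle energy, and the energy of every neutral excitation which is not a
singlet. The last class includes the exciton in which a composite fermion
reverses its spin and is promoted to the next level.

We turn to a finite compression. It suffices to treat small $\delta$. Indeed,
the argument uses only $2pN+N_1\ge(1+\delta)Q$, and $\delta\le C$ by the Pauli
principle. We use case (ii) with
\[
S=\delta^{-1-1/(20K)},
\]
which is allowed since $\delta\ge Q^{-1/2}$. Suppose that
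$\epsilon\le\delta^{5K+2}$. Then (R1) fails with probability at most
$\delta^3$, by (\ref{P1}). Taking $tb>2$ in (\ref{P2}), we see that (R2) fails
with probability $o(\delta)$.

By (\ref{poisson}), $\bar u(x_0)=\int_D{\cal G}\,(\varrho-\kappa)$. Here
${\cal G}\ge0$ is the Dirichlet Green function with pole at $x_0$, and its
integral $-M\ln(1-S/M)$ lies between $S$ and $2S$. Rotational invariance gives
\[
\langle\varrho\rangle-\kappa\ge(\delta Q-K)/M\ge\delta/2,
\]
and (\ref{pauli}) gives $\langle\varrho^2\rangle\le C$. Therefore
$\langle\bar u(x_0)\rangle\ge\delta S/2$ and
$\langle\bar u(x_0)^2\rangle\le CS^2$. When (R1) holds, $\bar u\le S$ by
(\ref{ustar}). Splitting the average according to (R1), we find
\begin{equation}
\frac{\delta S}{2}\le\frac{\delta S}{4}
+S\,P\big(\text{R1},\ u_*\ge\delta S/4\big)+CS\delta^{3/2}.
\end{equation}
The left side of (\ref{masterB}), with $u_0=\delta S/4$, is thus at least
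$\delta/8$ for small $\delta$.

On the other hand, $u_0$ is a positive power of $1/\delta$. It exceeds $64R$,
and the last term of (\ref{masterB}) is $o(\delta)$. With $b=2+1/(4K)$, the
first term is at most
\[
S^{5K+1/2}\,\delta^{5K+2}=\delta^{\,5/4-1/(40K)}=o(\delta).
\]
This is a contradiction. Hence $\epsilon>\delta^{5K+2}=\delta^{10p+7}$, which
proves (\ref{bulk}).

The second bound controls the static response in the thermodynamic limit.
Restoring $V$, consider
\begin{equation}
H'=H-\sum_\alpha\mu_\alpha N_\alpha+W,\qquad\|W\|\le\lambda Q .
\end{equation}
The $\mu_\alpha$ describe a gate voltage and Zeeman splittings. The operator
$W$ is arbitrary otherwise; it may contain bounded disorder or a screened
Coulomb interaction. Let $\mu_\alpha=\sum_\beta K_{\alpha\beta}y_\beta$, and
assume that all $y_\beta$ are positive, with fixed ratios and overall size $y$.
At $\nu=2/5$, positivity means that the Zeeman splitting is less than $2/5$ of
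the mean chemical potential.

In a ground state of $H'$ put
$\delta_\alpha=\sum_\beta K_{\alpha\beta}\langle N_\beta\rangle/Q-1$, and let
$\bar\delta=\max\{0,\delta_1,\dots,\delta_n\}$. We compare with a zero mode
having $N_\alpha=\lfloor Q/(2pn+1)\rfloor$. Equation (\ref{bulk}) and Jensen's
inequality give, as $Q\to\infty$,
\[
cV\bar\delta^{\,10p+7}\le\sum_\alpha y_\alpha\delta_\alpha+2\lambda+o(1).
\]
This inequality first bounds $\bar\delta$ from above. Since its left side is
nonnegative, it then bounds each $\delta_\alpha$ from below. The result is
\begin{equation}\label{plateau}
\limsup_{Q\to\infty}
\left|\frac{\langle N_\alpha\rangle}{Q}-\frac{1}{2pn+1}\right|
\le C'\left[\Big(\frac yV\Big)^{1/(10p+6)}+\frac\lambda y\right],
\end{equation}
where $C'$ depends on $n$, $p$ and the ratios of the $y_\beta$. For
$\lambda\ll y\ll V$, the filling is pinned near $n/(2pn+1)$ and the
polarization near zero, with an error which does not grow with the system.

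\section{Discussions and Concluding Remarks}

The theory of Ref.~\cite{Zhang} was built to show that the interaction, acting
inside the LLL, singles out the fractions $n/(2pn+1)$ and fixes their energy
scale. There the conclusion depends on a postulated stationary point and on a
one-loop approximation. For the model (\ref{H}) we have obtained a quantitative
form of it with neither. The threshold $d=1$ is exact at every size, the bounds
are proportional to $V$, and the exponents do not depend on $n$. They also
cover the response to a Zeeman field, which has no counterpart in the
one-component theorems.

The result falls short of the expected behavior in several ways. The bound
(\ref{gap}) tends to zero with the size of the system, and (\ref{bulk}) is not
linear in $\delta$. We have therefore proved neither a finite gap in the
thermodynamic limit nor a vanishing compressibility, and we do not determine an
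effective mass. At $\nu=1/3$, Refs.~\cite{OpenAI,SK} give a stronger gap bound.
We say nothing about singlet neutral modes, and hence nothing about the
long-wavelength density response. Finally, for $n\ge2$ our states are the
unpolarized members of the Jain sequence, and the interaction is not the
Coulomb interaction.

The origin of the powers is visible in (\ref{pointwise}). The factor $S^{2bK}$
comes from a crude treatment of close pairs. The factor $s(w,z_i)^{K-1}$, which
arises on squaring (\ref{eta}), is more serious. It appears because the
displaced electron leaves an unscreened hole behind. A size-independent bound
along these lines would have to include the backflow which fills that hole.

\appendix
\section*{Appendix}

We prove (\ref{P1}). For a $k$-electron operator $O$, let $\widehat O$ be its
sum over all sets of $k$ electrons. Let $H_k$ be the Hamiltonian of $k$
electrons, and let $\Lambda_L$ project on their states with $\sum_im_i\le L$
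about a given point $x$. These two operators commute. The number ${\cal N}(L)$
of sets of orbitals $(\alpha,m)$ with $\sum m\le L$ is at most
$e^{\tau L}\prod_m(1+e^{-\tau m})^n$ for any $\tau>0$. Taking $\tau=L^{-1/2}$
gives ${\cal N}(L)\le e^{C\sqrt L}$ for $L\ge1$.

Each term $\Pi_{ij}\Lambda_L$ is bounded by
$\Pi_{ij}{\bf 1}[m_i+m_j\le L]$, times the projector on total index at most $L$
for the other $k-2$ electrons. By the Pauli principle,
\begin{equation}\label{A1}
\widehat{H_k\Lambda_L}\le{\cal N}(L)\,q_L(x).
\end{equation}

{\it A fixed window.} A zero mode of $H_k$ has degree at least
\[
\sum_{i<j}K_{\alpha_i\alpha_j}\ge\frac{k^2}{2\nu}-\frac{Kk}{2}\equiv F(k).
\]
So $H_k$ is strictly positive on the range of $\Lambda_L$ when $L<F(k)$. For
fixed $k$ and $L$ this is a finite matrix. As $Q\to\infty$ it converges to its
planar counterpart, which is strictly positive for the same reason. Its lowest
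eigenvalue is therefore bounded below uniformly for large $Q$.

For a fixed integer $J$ define
\[
T(y)=\sum_\alpha\sum_{m<J}(J-m)\,c^\dagger_{\alpha m}(y)c_{\alpha m}(y).
\]
Suppose that $k$ of these orbitals are occupied, with total index $L\le nJ^2$,
so that $T=kJ-L$. If $L\ge F(k)$, then $T\le\frac\nu2(J+K/2)^2$. If $L<F(k)$,
the product of the $k$ occupation numbers is at most
$\widehat{\Lambda_L}\le C_J\widehat{H_k\Lambda_L}$. There are finitely many
such sets of orbitals, and (\ref{A1}) gives
\begin{equation}\label{A2}
T(y)\le\frac\nu2\Big(J+\frac K2\Big)^2+C_J\,q_{nJ^2}(y).
\end{equation}

{\it Large clusters.} Fix $\nu<\nu_1<\nu_2<1/2p$, and then fix $J$ such that
$\nu(J+K/2)^2<\nu_1J(J+1)$. Let $L_k=k^2/2\nu_1$ and $r=k/\nu_1\le M$. We apply
(\ref{A2}) to a $k$-electron state in the range of $\Lambda_{L_k}$, and
integrate over $y$ with the weight $(1-s(x,y)/r)_+$, whose integral is $r/2$.

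On the left side we bound the weight below by $1-s/r$. With $j=Q/2$, the
standard average of $\cos\theta$ over a rotation matrix element gives
\[
\int dy\;s(x,y)\,|\langle m,y|m',x\rangle|^2
=\frac M2\left[1-\frac{(j-m)(j-m')}{j(j+1)}\right]\le1+m+m' .
\]
The off-diagonal elements in $m'$ vanish by symmetry. Using (\ref{qL}) on the
right side, we find
\[
\frac{J(J+1)}2\Big(\frac k2-\nu_1J\Big)\le
\frac{\nu}{\nu_1}\,\frac k4\Big(J+\frac K2\Big)^2+C\langle H_k\rangle .
\]
By the choice of $J$, this implies $\langle H_k\rangle\ge1$ for large $k$, that
is, $\Lambda_{L_k}\le H_k\Lambda_{L_k}$. Equations (\ref{A1}) and (\ref{qL})
then give
\begin{equation}\label{A3}
\langle\widehat{\Lambda_{L_k}}\rangle\le e^{Ck}\epsilon .
\end{equation}

{\it Positions.} We call $k$ electrons dense about $x$ if
$\sum_is(x,z_i)\le k^2/2\nu_2$. Let $O$ be the indicator of this condition,
projected on the LLL. It commutes with $\Lambda_{L_k}$, and $0\le O\le1$. For
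$t>0$, a beta integral shows that the projection of $(1+ts/M)^{-Q-2}$ is
diagonal in $m$, with eigenvalues $(1+t)^{-m-1}$. This function is at least
$e^{-t's}$, where $t'=t(Q+2)/M$. Hence
\[
O\le\Lambda_{L_k}+e^{t'k^2/2\nu_2}\,(1+t)^{-\sum_im_i}\,(1-\Lambda_{L_k}).
\]
Summed over all sets of $k$ electrons, the second term is at most
\[
e^{t'k^2/2\nu_2}\sum_{L>L_k}{\cal N}(L)(1+t)^{-L}.
\]
Since $\nu_2>\nu_1$, this is at most $e^{-ck^2}$ for a small fixed $t$ and
large $k$ and $Q$. Together with (\ref{A3}),
\begin{equation}\label{A4}
P(\text{some $k$ electrons are dense about }x)\le e^{-ck^2}+e^{Ck}\epsilon .
\end{equation}

Finally, suppose that (R1) fails at some $x\in D^+$, and let $k'$ be the number
of electrons in $D(x,R)$. Then $k'\ge R/4p$, and these electrons satisfy
\[
\sum_is(x,z_i)\le Rk'-\frac{R^2}{4p}\le pk'^2 .
\]
If $k'>R/p$, we keep only $k=\lceil R/p\rceil$ of them, for which
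$\sum_is\le kR\le pk^2$. In either case there are $k$ electrons, with
$R/4p\le k\le R/p+1$, such that $\sum_is(x,z_i)\le pk^2$.

For every $x'\in D(x,1)$, Minkowski's inequality gives
\[
\Big[\sum_is(x',z_i)\Big]^{1/2}\le\sqrt p\,k+\sqrt k\le\frac{k}{\sqrt{2\nu_2}}
\]
when $R$ is large, because $p<1/2\nu_2$. The cluster is thus dense about every
point of a set of unit area, which lies within unit distance of $D^+$. We
integrate (\ref{A4}) over that neighborhood, whose area is at most $5S$, and
sum over $k$. This gives
\[
P(\text{R1 fails})\le CSR\,\big(e^{-cR^2}+e^{CR}\epsilon\big),
\]
which is (\ref{P1}).

\end{document}
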